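\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[Porous medium flows with fractional pressure]
{Uniqueness and symmetrization of weak solutions of the porous medium equation with fractional pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the porous medium equation with fractional pressure, the velocity is a singular integral of the density. No Lipschitz bound for it is available, and the flow does not preserve the order of densities. For these reasons the uniqueness of weak solutions has remained open in dimensions $N\ge2$.

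We show that the interaction of two concentric shells is a convex function of their radii with a negative mixed derivative, see Lemma \ref{shell}. For every $N\ge 2$ and $0<s<1$ we deduce that radially symmetric weak solutions are unique, with any finite radial measure as initial datum. Two consequences concern solutions with no assumed symmetry. The Barenblatt solution gives the best constant in every $L^1$--$L^q$ smoothing estimate, and a radially nonincreasing datum has at most one energy solution.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the equation of Caffarelli and V\'azquez \cite{CV},
\begin{equation}\label{eq}
\begin{cases}
\rho_t+\dv(\rho U)=0,\\
U=-\nabla p,\qquad p=(-\Delta)^{-s}\rho=K*\rho ,
\end{cases}
\end{equation}
for a density $\rho(t,x)\ge0$, $x\in\R^N$. Throughout, $N\ge2$, $0<s<1$, and
\begin{equation}
K(x)=c_{N,s}|x|^{-\lambda},\qquad \lambda=N-2s,\qquad \sigma=1-s,\qquad b=N+2\sigma .
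\end{equation}

We call a function $f\ge0$ \emph{admissible} if $f\in L^1\cap L^\infty$, $K*f\in W^{1,1}_{\rm loc}$ and $f\nabla K*f\in L^1$. Let $\rho_0$ be a finite nonnegative measure. A \emph{weak solution} on $[0,T)$ with datum $\rho_0$ is a narrowly continuous curve of finite nonnegative measures such that $\rho(0)=\rho_0$,
\begin{equation}\label{class}
\begin{cases}
\rho(t)\ \text{is admissible for a.e. }t,\\
\rho U\in L^1((t_1,t_2)\times\R^N)\quad\text{for all }0<t_1<t_2<T,
\end{cases}
\end{equation}
and \eqref{eq} holds in the sense of distributions. Its mass $m$ is constant in time, and we assume $m>0$. We call it an \emph{energy solution} if in addition
\begin{equation}\label{energy}
\rho\in L^\infty((t_1,t_2)\times\R^N)\cap L^2(t_1,t_2;H^{\sigma}(\R^N))\quad\text{for all }0<t_1<t_2<T .
\end{equation}

The existence theory for \eqref{eq} is well developed. Solutions were constructed by Caffarelli--V\'azquez \cite{CV} and Biler--Imbert--Karch \cite{BIK}, and as limits of a minimizing movement scheme by Lisini--Mainini--Segatti \cite{LMS}. Caffarelli--Soria--V\'azquez \cite{CSV} studied their boundedness and H\"older continuity. The equation has the explicit Barenblatt solution \cite{BIK}
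\begin{equation}\label{bar}
\B_m(t,x)=\frac{\kappa}{t}\big(L_m^2t^{2/b}-|x|^2\big)_+^{\sigma},
\end{equation}
with datum $m\delta_0$, where
\[
\kappa=\frac{\Gamma(1+\frac N2)}{4^{\sigma}\,\Gamma(1+\sigma)\Gamma(1+\frac b2)},\qquad
L_m^b=\frac{\Gamma(1+\frac b2)}{\kappa\,\pi^{N/2}\,\Gamma(1+\sigma)}\,m .
\]

Much less is known about uniqueness. In one dimension, Biler--Karch--Monneau \cite{BKM} proved a comparison principle for the primitive of $\rho$. There the energy is also displacement convex in the sense of McCann \cite{Mc}, see \cite{CFP,CHSV}. In the Newtonian limit $s=1$, bounded solutions are unique in every dimension \cite{SV}. For $N\ge2$ and $s<1$, there is local well-posedness for smooth data \cite{ZXC}, and a weak--strong principle that requires one of the solutions to have a Lipschitz velocity \cite{Du,Se}. Uniqueness of weak solutions in several dimensions is still recorded as open in \cite{FVS}, which points out that the argument by cumulative densities is not available there.

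We use two standard identities, which also appear in the work of Huang \cite{Hu} on compressible viscous flows. If $U=u(r)x/r$ with $r=|x|$, then
\begin{equation}\label{key}
\dv U=u_r+(N-1)\frac ur,\qquad \omega_Nr^{N-1}u(r)=\int_{B_r}\dv U\,dx,
\end{equation}
where $\omega_N=N|B_1|$. Thus no singular integral is needed to recover $U$ from its divergence. Huang used this to bound $\nabla U$ in $L^\infty$, and then compared two radial weak solutions in the Lagrangian mass coordinate. For \eqref{eq} the divergence $(-\Delta)^\sigma\rho$ is not known to be bounded, so we draw a sign from \eqref{key} in place of a bound.

For a radial density we introduce the enclosed mass and its inverse,
\begin{equation}\label{lag}
M(t,r)=\int_{|x|\le r}d\rho(t),\qquad R(t,y)=\inf\{r\ge0:\ M(t,r)\ge y\},\quad 0\le y<m .
\end{equation}
Testing \eqref{eq} with radial functions gives
\begin{equation}\label{Meq}
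M_t+uM_r=0\quad\text{in }\mathcal D'((0,T)\times(0,\infty)),\qquad M_r=\omega_Nr^{N-1}\rho .
\end{equation}
In the variable $y$ this reads $R_t=u(t,R)$. We write $f^*$ for the symmetric decreasing rearrangement of $f$, and $\|\cdot\|_q$ for the norm of $L^q(\R^N)$.

The first theorem settles the uniqueness problem in the radial class.

\begin{theorem}\label{t1}
Let $\rho^1,\rho^2$ be radially symmetric weak solutions of \eqref{eq} on $[0,T)$.
\begin{enumerate}
\item If $M^1(0,r)\ge M^2(0,r)$ for all $r\geq 0$, then $M^1(t,r)\ge M^2(t,r)$ for all $r\geq0$ and $0\le t<T$.
\item If both have mass $m$, then for $0\le t<T$,
\begin{equation}\label{contr}
\int_0^m|R^1-R^2|^2(t,y)\,dy\le\int_0^m|R^1-R^2|^2(0,y)\,dy .
\end{equation}
\end{enumerate}
In particular, a finite radial measure is the datum of at most one radial weak solution.
\end{theorem}

\begin{remark}
No energy inequality, moment condition or continuity of the density is assumed. The integrals in \eqref{contr} are squared quadratic Wasserstein distances. The discrete solutions of \cite{LMS} are unique and therefore inherit radial symmetry, so radial solutions exist for radial data with finite energy and finite second moment.
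\end{remark}

\begin{remark}
The main point is Lemma \ref{shell}. The first identity in \eqref{key}, applied to the field of one shell, yields a Riccati equation from which convexity follows. The passage from convexity to contraction follows the one-dimensional theory \cite{CFP}. Monotonicity properties of shell kernels were used for attractive potentials in \cite{BGL}, and a different convexity-type inequality for these kernels was used for steady states in \cite{CCH}.
\end{remark}

The second theorem compares an arbitrary solution with a radial one.

\begin{theorem}\label{t2}
Let $\rho$ be an energy solution of \eqref{eq} on $[0,T)$ with mass $m$, not necessarily radial.
\begin{enumerate}
\item Assume that $\rho(t)\to\rho_0$ in $L^1$ as $t\to0$. Let $\bar\rho$ be a radial weak solution on $[0,T)$ with $\int_{B_r}\rho_0^*\,dx\le\bar M(0,r)$ for all $r>0$. Then
\[
\int_{B_r}\rho^*(t)\,dx\le\bar M(t,r)\qquad\text{for all }r>0,\ 0<t<T .
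\]
\item For any initial datum, and all $1\le q\le\infty$ and $0<t<T$,
\begin{equation}\label{sharp}
\|\rho(t)\|_q\le\|\B_m(t)\|_q .
\end{equation}
In particular $\|\rho(t)\|_\infty\le\kappa L_m^{2\sigma}t^{-N/b}$, and the constant cannot be lowered.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponents in \eqref{sharp} are known \cite{CSV,BIK,LMS}. To our knowledge, the best constants and the comparison in part (1) are new. For local diffusions such comparisons are classical \cite{Va}, see also \cite{KY} for Newtonian interactions. For the different model $\rho_t+(-\Delta)^\sigma A(\rho)=0$, V\'azquez--Volzone \cite{VV} proved comparison for concave $A$ and gave counterexamples for convex $A$. Our use of the Riesz inequality on level sets, and of convexity across flat parts of $\rho^*$, follows the elliptic work of Ferone--Volzone \cite{FV}.
\end{remark}

For monotone data the symmetry assumption on the solutions can be removed.

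\begin{theorem}\label{t3}
Let $\rho_0\in L^1(\R^N)$ be nonnegative, radial and nonincreasing. Every energy solution with $\rho(t)\to\rho_0$ in $L^1$ as $t\to0$ is radial and nonincreasing at all times. Consequently there is at most one such solution.
\end{theorem}

\begin{remark}
The solutions of \cite{CV}, and those of \cite{LMS} with bounded data, are energy solutions. Their $L^2$ norm does not exceed that of $\rho_0$, so they attain the datum in $L^1$. Theorem \ref{t3} therefore shows that these constructions agree for the radially nonincreasing data to which both apply. We do not settle uniqueness for data without symmetry. Nor do we exclude nonradial solutions with radial data that are not monotone.
\end{remark}

\section{Proof of Theorem \ref{t1}}

We begin with an elementary chain rule, which follows by mollifying $f$ and $g$.

\begin{lemma}\label{chain}
Let $f,g$ be locally integrable on an open subset of $\R^2$, with $f_t\le g$ in the sense of distributions. If $\psi\in C^1(\R)$ and $0\le\psi'\le C$, then $\psi(f)_t\le\psi'(f)g$.
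\end{lemma}

Fix a unit vector $e$. On the convex cone $\mathcal C=\{(r,r'):0<r<r'\}$ define the interaction of two shells of unit mass,
\[
W(r,r')=\frac1{\omega_N}\int_{\mathbb S^{N-1}}K(r'e-r\vartheta)\,d\vartheta .
\]
It is smooth on $\mathcal C$ and homogeneous of degree $-\lambda$. The next lemma is the heart of the paper.

\begin{lemma}\label{shell}
The following hold on $\mathcal C$.
\begin{enumerate}
\item $0<(r'-r)W_r\le\lambda W$ and $|W_r+W_{r'}|\le\lambda W/r'$.
\item The Hessian of $W$ is positive definite, and $W_{rr'}<0$.
\item If $Z,\bar Z\in\mathcal C$ and the positive part is taken componentwise, then
\begin{equation}\label{Tmon}
\big(\nabla W(Z)-\nabla W(\bar Z)\big)\cdot(Z-\bar Z)_+\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} Put $\alpha(\xi)=W_r(\xi,1)$ and $\beta(\xi)=-W_{r'}(\xi,1)$. Both extend smoothly to $(-1,1)$, and $\alpha$ is odd. Moreover
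\[
\beta(\xi)=\frac{\lambda c_{N,s}}{\omega_N}\int_{\mathbb S^{N-1}}\frac{1-\xi\,e\cdot\vartheta}{|e-\xi\vartheta|^{\lambda+2}}\,d\vartheta>0 .
\]
By homogeneity, at the point $(\xi,1)$ we have
\begin{equation}\label{hess}
W_{rr}=\alpha',\qquad -W_{rr'}=\beta'=(\lambda+1)\alpha+\xi\alpha',\qquad W_{r'r'}=(\lambda+1)\beta+\xi\beta' .
\end{equation}
The function $W(|x|,|x'|)$ is the average of $K(x-Ox')$ over $O\in O(N)$. Its gradients in $x$ and in $x'$ are therefore radial fields with the same divergence. By \eqref{key},
\[
W_{rr}+\frac{N-1}{r}W_r=W_{r'r'}+\frac{N-1}{r'}W_{r'} .
\]
Since $\lambda+1=N-1+2\sigma$, this says $\alpha'+(N-1)\alpha/\xi=2\sigma\beta+\xi\beta'$. Together with the middle identity of \eqref{hess}, it gives
\begin{equation}\label{ab}
\beta'=2\sigma\,\frac{\alpha+\xi\beta}{1-\xi^2},\qquad
\alpha'=2\sigma\,\frac{\beta+\xi\alpha}{1-\xi^2}-\frac{N-1}{\xi}\,\alpha .
\end{equation}
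Hence $z=\alpha/\beta$ solves
\begin{equation}\label{ric}
z'=2\sigma\,\frac{1-z^2}{1-\xi^2}-\frac{N-1}{\xi}\,z,\qquad z(0)=0 .
\end{equation}

{\it Step 2.} Letting $\xi\to0$ in \eqref{ric} gives $z'(0)=2\sigma/N>0$. Suppose that $z'$ has a first zero $\xi\in(0,1)$. Then $z(\xi)>0$ and $z''(\xi)\le0$. But differentiating \eqref{ric} and using $z'(\xi)=0$, we find
\[
z''(\xi)=(N-1)\,z(\xi)\Big(\frac{2}{1-\xi^2}+\frac1{\xi^2}\Big)>0 .
\]
This is a contradiction, so $z'>0$ and $z>0$ on $(0,1)$.

It follows that $\alpha>0$, that $\beta'>0$ by \eqref{ab}, and that $\alpha'=z'\beta+z\beta'>0$. By \eqref{hess}, the determinant of the Hessian equals
\[
(\lambda+1)(\alpha'\beta-\alpha\beta')=(\lambda+1)\beta^2z'>0 .
\]
This proves (2), and also $W_r>0$.

{\it Step 3.} We have $|\nabla K(x)|=\lambda K(x)/|x|$ and $|r'e-r\vartheta|\ge r'-r$, so $(r'-r)W_r\le\lambda W$. Euler's identity gives $r'(W_r+W_{r'})=(r'-r)W_r-\lambda W$, and (1) follows.

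For (3), put $d=Z-\bar Z=d_+-d_-$. Then $\nabla W(Z)-\nabla W(\bar Z)=Hd$, where $H$ is the average of the Hessian over the segment from $\bar Z$ to $Z$. By (2), $d_+\cdot Hd_+\ge0$. The product $d_+\cdot Hd_-$ involves only the off-diagonal entry of $H$, so it is nonpositive. This proves \eqref{Tmon}.
\end{proof}

Next we express the flux through $W$. The test functions that we need may be discontinuous, and for these we obtain an inequality.

\begin{lemma}\label{flux}
Let $f$ be admissible and $U=-\nabla K*f$.
\begin{enumerate}
\item For $\Phi\in C_c^\infty(\R^N;\R^N)$,
\begin{equation}\label{vir}
\int fU\cdot\Phi\,dx=-\frac12\iint\nabla K(x-x')\cdot\big(\Phi(x)-\Phi(x')\big)f(x)f(x')\,dx\,dx' .
\end{equation}
\item Let $f$ be radial, with enclosed mass $M$. Let $\phi:\R\to\R$ vanish outside a bounded subset of $(0,\infty)$, and let $r-\phi(r)$ be nondecreasing on $\R$. Then
\begin{equation}\label{oneside}
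\int_0^\infty\phi\,u\,dM\le\iint_{\mathcal C}-\big(W_r\,\phi(r)+W_{r'}\,\phi(r')\big)\,dM(r)\,dM(r'),
\end{equation}
and the integrand on the right has an integrable positive part.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_\epsilon$ be the convolution of $K$ with a standard even mollifier. Since $\nabla K_\epsilon$ is odd and bounded, \eqref{vir} holds with $K_\epsilon$ in place of $K$. The left side converges as $\epsilon\to0$, because $\nabla K_\epsilon*f\to-U$ in $L^1_{\rm loc}$ and $f\Phi$ is bounded with compact support. The right side converges by dominated convergence, because $|x||\nabla K_\epsilon(x)|\le CK(x)$ and $K*f$ is bounded. This proves (1).

If $\phi\in C_c^\infty(0,\infty)$, take $\Phi=\phi(|x|)x/|x|$ in \eqref{vir} and integrate over the angles. This gives \eqref{oneside} with equality.

A general $\phi$ as in (2) is bounded. Let $\phi_\epsilon$ be its convolution with a mollifier supported in $(\epsilon,2\epsilon)$. Then $\phi_\epsilon\in C_c^\infty(0,\infty)$, $\phi_\epsilon'\le1$, $|\phi_\epsilon|\le\|\phi\|_\infty$, and $\phi_\epsilon\to\phi$ outside a countable set. By Lemma \ref{shell}(1), the integrand for $\phi_\epsilon$ satisfies
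\[
W_r\big(\phi_\epsilon(r')-\phi_\epsilon(r)\big)-(W_r+W_{r'})\phi_\epsilon(r')\le\lambda W\Big(1+\frac{\|\phi\|_\infty}{r'}\Big).
\]
This majorant is integrable, since $\int(1+|x|^{-1})f\,(K*f)\,dx<\infty$ for $N\ge2$. The left side of \eqref{oneside} passes to the limit because $u\in L^1(dM)$. Fatou's lemma on the right side completes the proof.
\end{proof}

For a radial admissible density, $M$ is continuous. Hence $R$ is strictly increasing, $M(R(y))=y$, and $R$ carries Lebesgue measure on $(0,m)$ to $dM$.

\begin{lemma}\label{static}
Let $f^1,f^2$ be radial and admissible, with masses $m_1>m_2>0$. Then
\[
\int_0^{m_2}(R^1-R^2)_+\big(u^1(R^1)-u^2(R^2)\big)\,dy\le0 .
\]
\end{lemma}

\begin{proof}
Put $d(y)=(R^1(y)-R^2(y))_+$ for $y<m_2$, and $d(y)=0$ for $y\ge m_2$. Set $R^2(y)=+\infty$ for $y\ge m_2$. For $r>0$ define
\[
\phi^1(r)=r-\min\{r,R^2(M^1(r))\},\qquad \phi^2(r)=r-\max\{r,R^1(M^2(r))\},
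\]
and let both functions be zero for $r\le0$. They vanish for $r\ge R^1(m_2)$ and satisfy the hypotheses of Lemma \ref{flux}(2). Moreover $\phi^1(R^1(y))=d(y)$ on $(0,m_1)$ and $\phi^2(R^2(y))=-d(y)$ on $(0,m_2)$.

Write $Z^i=(R^i(y),R^i(y'))$ and $D=(d(y),d(y'))$. In the mass variable, \eqref{oneside} becomes
\begin{align*}
\int_0^{m_2}d\,u^1(R^1)\,dy&\le\iint_{0<y<y'<m_1}-\nabla W(Z^1)\cdot D\,dy\,dy',\\
-\int_0^{m_2}d\,u^2(R^2)\,dy&\le\iint_{0<y<y'<m_2}\nabla W(Z^2)\cdot D\,dy\,dy' .
\end{align*}
In the first line, the integrand on $\{y'\ge m_2\}$ is $-W_r(Z^1)d(y)\le0$, so this region may be dropped. Both integrands have integrable positive parts, so the two lines may be added. On the remaining region $D=(Z^1-Z^2)_+$, and \eqref{Tmon} gives the result.
\end{proof}

Consider a narrowly continuous curve of radial nonnegative measures on $[0,T)$ that has constant mass and satisfies \eqref{class}. We call it a \emph{subsolution} if $M_t+uM_r\le0$ in the sense of distributions, and a \emph{supersolution} if $M_t+uM_r\ge0$. By \eqref{Meq}, a radial weak solution is both.

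\begin{proposition}\label{comp}
Let $\rho^1$ be a supersolution and $\rho^2$ a subsolution, with masses $m_1\ge m_2>0$. Then for $0\le t<T$,
\begin{equation}\label{pos}
\int_0^{m_2}(R^1-R^2)_+^2(t,y)\,dy\le\int_0^{m_2}(R^1-R^2)_+^2(0,y)\,dy .
\end{equation}
In particular, $M^1(0,\cdot)\ge M^2(0,\cdot)$ implies $M^1(t,\cdot)\ge M^2(t,\cdot)$.
\end{proposition}

\begin{proof}
We use two standard consequences of narrow convergence. First, each curve is uniformly tight on compact time intervals. Second, narrow convergence of radial measures implies convergence of their functions $R$ at every continuity point of the limit.

{\it Step 1.} We show that a subsolution of mass $m$ satisfies
\begin{equation}\label{Req}
R_t\ge u(t,R)\quad\text{in }\mathcal D'((0,T)\times(0,m)).
\end{equation}
Let $0\le\chi\in C_c^\infty(0,m)$ and $\Xi(a)=\int_a^m\chi\,dy$. Since $R(t,y)=|\{r>0:M(t,r)<y\}|$,
\[
\int_0^m\chi R\,dy=\int_0^\infty\Xi(M)\,dr .
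\]
Lemma \ref{chain} with $\psi=-\Xi$ gives $\Xi(M)_t\ge\chi(M)uM_r$. On compact subintervals of $(0,T)$, the function $\Xi(M)$ is bounded and vanishes for large $r$, and $uM_r$ is integrable by \eqref{class}. We may therefore integrate in $r$, and we obtain
\[
\frac d{dt}\int_0^m\chi R\,dy\ge\int_0^\infty\chi(M)u\,dM=\int_0^m\chi(y)\,u(t,R(t,y))\,dy .
\]
This proves \eqref{Req}. A supersolution satisfies the reverse inequality, by the same argument.

{\it Step 2.} Assume $m_1>m_2$ and fix $T'<T$. By tightness, there is $L$ such that $R^1\le L$ on $[0,T']\times(0,m_2)$. By Step 1,
\[
(R^1-R^2)_t\le u^1(t,R^1)-u^2(t,R^2),
\]
and the right side is integrable on $(t_1,T')\times(0,m_2)$ for each $t_1>0$. Apply Lemma \ref{chain} with $\psi(a)=a_+^2/2$ for $a\le L$, continued affinely, and integrate in $y$. Lemma \ref{static} shows that the left side of \eqref{pos} has a nonpositive distributional derivative on $(0,T')$. It is continuous on $[0,T']$ by dominated convergence, so \eqref{pos} holds.

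{\it Step 3.} Assume $m_1=m_2=m$. For $0<\theta<1$, the curve $\theta\rho^2(\theta t)$ is a subsolution of mass $\theta m$, and its inverse mass function is $R^2(\theta t,y/\theta)$. Since $R^2(0,y/\theta)\ge R^2(0,y)$, Step 2 gives
\[
\int_0^{\theta m}\big(R^1(t,y)-R^2(\theta t,y/\theta)\big)_+^2dy\le\int_0^m(R^1-R^2)_+^2(0,y)\,dy .
\]
As $\theta\to1$, $R^2(\theta t,y/\theta)\to R^2(t,y)$ for a.e.\ $y$. Fatou's lemma gives \eqref{pos}.

The last assertion holds because $M^1\ge M^2$ is equivalent to $R^1\le R^2$ a.e.\ on $(0,m_2)$.
\end{proof}

Part (1) of Theorem \ref{t1} is contained in Proposition \ref{comp}. For part (2), add \eqref{pos} to the same inequality with the two solutions exchanged. A radial measure is determined by $M$, so uniqueness follows. \qed

\section{Proof of Theorem \ref{t2}}

We recall the Riesz rearrangement inequality, see \cite[Theorem 3.7]{LL}.

\begin{lemma}[Riesz]\label{Riesz}
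Let $f,g,h\ge0$ be measurable functions on $\R^N$ whose positive superlevel sets have finite measure. Then
\[
\iint f(x)g(x-x')h(x')\,dx\,dx'\le\iint f^*(x)g^*(x-x')h^*(x')\,dx\,dx' .
\]
\end{lemma}

The Dirichlet form of $(-\Delta)^\sigma$ is
\[
\E(f,g)=\frac{c}{2}\iint\frac{(f(x)-f(x'))(g(x)-g(x'))}{|x-x'|^{b}}\,dx\,dx',\qquad c=c(N,\sigma)>0 .
\]
Let $f\in L^1\cap H^\sigma$ and $U=-\nabla K*f$. The symbol $|\xi|^{1-2s}$ is square integrable near the origin, so Plancherel's theorem gives
\begin{equation}\label{UHs}
\|U\|_{H^s}\le C(\|f\|_1+\|f\|_{H^\sigma}),\qquad -\int U\cdot\nabla g\,dx=\E(g,f)\quad(g\in H^1).
\end{equation}
For nested sets $A\subset A'$ of finite measure,
\begin{equation}\label{nest}
\E(\one_A,\one_{A'})=c\int_A\int_{\R^N\setminus A'}|x-x'|^{-b}\,dx'\,dx\in[0,\infty].
\end{equation}
We denote by $I(v,w)=I(w,v)$ this quantity for concentric balls of volumes $v$ and $w$.

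\begin{lemma}\label{level}
Let $0\le f\in L^1\cap L^\infty\cap H^\sigma$, and put
\[
V(k)=|\{f>k\}|,\qquad J(k)=\int_0^\infty\E(\one_{\{f>k\}},\one_{\{f>l\}})\,dl .
\]
\begin{enumerate}
\item If $F\in C^1$ is nondecreasing and $F(0)=0$, then $\E(F(f),f)=\int_0^\infty F'J\,dk$. Moreover
\begin{equation}\label{JI}
J(k)\ge\int_0^\infty I(V(k),V(l))\,dl,
\end{equation}
with equality if $f=f^*$. In particular $\E(f^*,f^*)\le\E(f,f)$.
\item The velocity $-\nabla K*f^*=u^*(r)x/r$ satisfies, for a.e.\ $r>0$,
\begin{equation}\label{ballflux}
\omega_Nr^{N-1}u^*(r)=\int_0^\infty I(|B_r|,V(l))\,dl .
\end{equation}
\item For each $w\ge0$, the function $I(\cdot,w)$ is convex and lower semicontinuous on $[0,w]$ and on $[w,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is the layer cake formula. Tonelli's theorem applies because the superlevel sets of $f$ are nested, which makes the integrand nonnegative. Next let $g_j(x)=\min\{|x|^{-b},j\}$, an integrable function with $g_j^*=g_j$. For $A\subset A'$,
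\[
\int_A\int_{\R^N\setminus A'}g_j(x-x')=|A|\,\|g_j\|_1-\int_A\int_{A'}g_j(x-x').
\]
By Lemma \ref{Riesz}, this does not increase when $A$ and $A'$ are replaced by concentric balls of the same volumes. Letting $j\to\infty$ gives \eqref{JI}.

Formula \eqref{ballflux} is the weak form of the second identity in \eqref{key}. Let $0\le\chi\in C_c^\infty(0,\infty)$ and $g=\int\chi(r)\one_{B_r}\,dr$. By \eqref{UHs} and the layer cake formula,
\[
\int_0^\infty\chi\,\omega_Nr^{N-1}u^*\,dr=\E(g,f^*)=\int_0^\infty\chi(r)\int_0^\infty I(|B_r|,V(l))\,dl\,dr .
\]

For (3), let $B$ be the centered ball of volume $w$. For $v\le w$, $I(v,w)$ is the integral, over the centered ball of volume $v$, of $c\int_{\R^N\setminus B}|x-x'|^{-b}dx'$. This function of $x$ is radial and subharmonic in $B$, hence nondecreasing in $|x|$. For $v\ge w$, $I(v,w)$ is the integral, over the exterior of the ball of volume $v$, of $c\int_B|x-x'|^{-b}dx$. This function decreases in $|x'|$ outside $B$. In both cases $\partial_vI$ is nondecreasing, and the value at $v=w$ is the monotone limit of nearby values.
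\end{proof}

The regularity \eqref{energy} is exactly what is needed to renormalize the equation. We use a commutator argument of Constantin--E--Titi type \cite{CET}.

\begin{lemma}\label{renorm}
Let $\rho$ be an energy solution. Let $\Psi\in C^2([0,\infty))$ with $\Psi(0)=\Psi'(0)=0$, and put $F(a)=\int_0^al\Psi''(l)\,dl$. Then for all $0<t_1<t_2<T$,
\[
\int\Psi(\rho(t_2))\,dx-\int\Psi(\rho(t_1))\,dx=-\int_{t_1}^{t_2}\E(F(\rho),\rho)\,dt .
\]
\end{lemma}

\begin{proof}
By narrow continuity, $\rho(t)$ is bounded for every $t\in[t_1,t_2]$, uniformly in $t$. Let a subscript $\epsilon$ denote mollification in $x$. Then $\rho_\epsilon\in H^1(t_1,t_2;L^2)$, and by \eqref{UHs},
\[
\frac d{dt}\int\Psi(\rho_\epsilon)\,dx=-\E(F(\rho_\epsilon),\rho_\epsilon)+\int\Psi''(\rho_\epsilon)\nabla\rho_\epsilon\cdot\big((\rho U)_\epsilon-\rho_\epsilon U_\epsilon\big)\,dx .
\]
The commutator obeys
\[
\|(\rho U)_\epsilon-\rho_\epsilon U_\epsilon\|_2\le2\|\rho\|_\infty\sup_{|h|\le\epsilon}\|U(\cdot-h)-U\|_2\le C\epsilon^s\|U\|_{H^s}.
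\]
Since $s+\sigma=1$, the quantity $\epsilon^s\|\nabla\rho_\epsilon\|_2$ is bounded by $C\|\rho\|_{H^\sigma}$ and tends to zero for a.e.\ $t$. Hence the last integral tends to zero in $L^1(t_1,t_2)$.

For a.e.\ $t$, $\rho_\epsilon\to\rho$ strongly and $F(\rho_\epsilon)\rightharpoonup F(\rho)$ weakly in $H^\sigma$. Also $|\E(F(\rho_\epsilon),\rho_\epsilon)|\le C\|\rho\|_{H^\sigma}^2$. Integrating in time and letting $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{proposition}\label{sub}
If $\rho$ is an energy solution, then $\rho^*$ is a subsolution on $[t_0,T)$ for every $t_0>0$. If $\rho(t)\to\rho_0$ in $L^1$ as $t\to0$, this also holds for $t_0=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{level}(1), $\rho^*$ satisfies \eqref{energy}. By \eqref{UHs}, it then satisfies \eqref{class}. Let $V(t,k)$ and $J(t,k)$ be the functions of Lemma \ref{level} for $f=\rho(t)$.

We use the volume $v=|B_r|>0$ as the space variable. Put $\rho^\#(t,v)=\inf\{k\ge0:V(t,k)\le v\}$, so that $\rho^*(t,x)=\rho^\#(t,|B_{|x|}|)$ almost everywhere. The enclosed mass of $\rho^*$ is
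\begin{equation}\label{leg}
M^*=\min_{k\ge0}\Big\{kv+\int(\rho(t)-k)_+\,dx\Big\}.
\end{equation}
We work on an interval $[t_1,t_2]\subset(0,T)$, where $\rho\le\Lambda$ for some constant $\Lambda$.

{\it Step 1.} Let $0<\delta<1$, and let $\eta_\delta\in C_c^\infty(0,\delta)$ be nonnegative with integral one. For $k\ge0$ define
\begin{gather*}
\Psi_k(a)=\int(a-l)_+\,\eta_\delta(l-k)\,dl,\qquad \Theta(t,k)=\int\Psi_k(\rho(t))\,dx,\\
M_\delta(t,v)=\min_{k\ge0}\{kv+\Theta(t,k)\}.
\end{gather*}
The minimum is attained in $[0,\Lambda]$. Since $(a-k-\delta)_+\le\Psi_k(a)\le(a-k)_+$, \eqref{leg} gives
\begin{equation}\label{close}
M^*-\delta v\le M_\delta\le M^* .
\end{equation}
By Lemmas \ref{renorm} and \ref{level}(1), $\Theta(\cdot,k)$ is absolutely continuous and
\[
-\Theta_t(t,k)=G(t,k):=\int l\,\eta_\delta(l-k)J(t,l)\,dl\ge0 .
\]
On $0\le k\le\Lambda$, both $G$ and its Lipschitz constant in $k$ are bounded by $C_\delta\,\E(\rho,\rho)\in L^1(t_1,t_2)$. It follows that $\Theta_t=-G$ holds for all these $k$, outside a single null set of times, and that $M_\delta(\cdot,v)$ is absolutely continuous.

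Let $k_\delta=k_\delta(t,v)$ be a minimizer. The function $k_\delta v+\Theta(\cdot,k_\delta)$ touches $M_\delta(\cdot,v)$ from above at $t$. Therefore
\begin{equation}\label{env}
-\partial_tM_\delta(t,v)=G(t,k_\delta)\quad\text{for a.e. }t .
\end{equation}

{\it Step 2.} If $k_\delta>0$, the first order condition at the minimum reads
\begin{equation}\label{mean}
\int\eta_\delta(l-k_\delta)V(t,l)\,dl=v .
\end{equation}
Fix $l'\notin[k_\delta,k_\delta+\delta]$. Since $V(t,\cdot)$ is monotone, the values $V(t,l)$ with $k_\delta\le l\le k_\delta+\delta$ all lie on one side of $V(t,l')$. Lemma \ref{level}(3), Jensen's inequality and \eqref{mean} give
\[
\int\eta_\delta(l-k_\delta)\,I(V(t,l),V(t,l'))\,dl\ge I(v,V(t,l')).
\]
Combining this with \eqref{JI} and \eqref{env}, we obtain
\begin{equation}\label{approx}
-\partial_tM_\delta(t,v)\ge k_\delta\int_{(0,\infty)\setminus[k_\delta,k_\delta+\delta]}I(v,V(t,l'))\,dl' .
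\end{equation}
If $k_\delta=0$, this holds trivially, with the convention $0\cdot\infty=0$.

{\it Step 3.} The minimality of $k_\delta$ gives $V(t,k_\delta+\delta)\le v$, and also $v\le V(t,k_\delta)$ when $k_\delta>0$. Hence
\[
\rho^\#(t,v)-\delta\le k_\delta\le\rho^\#(t,v-),
\]
so $k_\delta\to\rho^\#(t,v)$ at every continuity point of $\rho^\#(t,\cdot)$. Multiply \eqref{approx} by a nonnegative test function and let $\delta\to0$ along a sequence. By \eqref{close}, Fatou's lemma and \eqref{ballflux},
\[
-M^*_t\ge\rho^\#\int_0^\infty I(v,V(t,l'))\,dl'=\rho^*\omega_Nr^{N-1}u^*=u^*M^*_r .
\]

Finally, \eqref{close} shows that $M^*(\cdot,r)$ is continuous on $(0,T)$ for each $r$. The total mass is constant, so $\rho^*$ is narrowly continuous there. If $\rho(t)\to\rho_0$ in $L^1$, continuity at $t=0$ follows from $\|\rho^*(t)-\rho_0^*\|_1\le\|\rho(t)-\rho_0\|_1$.
\end{proof}

Part (1) of Theorem \ref{t2} now follows from Propositions \ref{comp} and \ref{sub}, with $\rho^1=\bar\rho$ and $\rho^2=\rho^*$.

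For part (2), note that $\B_m$ is a radial energy solution whose enclosed mass at time zero equals $m$ for every $r$. Fix $t_0>0$ and compare $\B_m(t-t_0)$ with $\rho^*(t)$ on $[t_0,T)$. Letting $t_0\to0$, we get
\[
\int_{B_r}\rho^*(t)\,dx\le\int_{B_r}\B_m(t)\,dx\quad\text{for all }r>0 .
\]
Subtract $k|B_r|$ and take the supremum over $r$. This yields
\[
\int(\rho(t)-k)_+\,dx\le\int(\B_m(t)-k)_+\,dx\quad\text{for all }k\ge0 .
\]
The choices $k=0$ and $k=\|\B_m(t)\|_\infty$ give \eqref{sharp} for $q=1$ and $q=\infty$. Integration against $q(q-1)k^{q-2}\,dk$ gives it for $1<q<\infty$. Equality holds for $\rho=\B_m$, so the constants are optimal. \qed

\section{Proof of Theorem \ref{t3}}

We show that the second moment of $\rho^*$ grows at least as fast as that of $\rho$. Rearrangement cannot increase a second moment, so this forces $\rho=\rho^*$. A truncation avoids any moment assumption.

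{\it Step 1.} Let $\varphi$ be a smooth radial function, nondecreasing in $|x|$, equal to $|x|^2$ for $|x|\le1$ and constant for $|x|\ge2$. Put $\varphi_L(x)=L^2\varphi(x/L)$. For admissible $f$ with velocity $U$, set
\[
Q_L(f)=\int fU\cdot\nabla\varphi_L\,dx,\qquad P(f)=\int f\,(K*f)\,dx .
\]
The Hessians of the $\varphi_L$ are uniformly bounded, and $x\cdot\nabla K=-\lambda K$. Hence \eqref{vir} gives
\begin{equation}\label{QL}
|Q_L(f)|\le CP(f),\qquad \lim_{L\to\infty}Q_L(f)=\lambda P(f).
\end{equation}
We have $\|K*f\|_\infty\le C\|f\|_1^{2s/N}\|f\|_\infty^{\lambda/N}$. By Lemma \ref{Riesz} and Theorem \ref{t2}(2),
\begin{equation}\label{P}
P(\rho(t))\le P(\rho^*(t))\le Ct^{-\lambda/b}.
\end{equation}
The right side is integrable near $t=0$, because $\lambda<b$.

{\it Step 2.} Let $M(t,r)=\int_{B_r}\rho(t)\,dx$, so that $M\le M^*$. Define
\[
D_L(t)=\int\varphi_L\,(\rho-\rho^*)\,dx=\int_0^\infty\partial_r\varphi_L\,(M^*-M)\,dr\ge0 .
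\]
The equation gives $\frac d{dt}\int\varphi_L\rho\,dx=Q_L(\rho)$. Testing the inequality of Proposition \ref{sub} with $\partial_r\varphi_L\ge0$ gives $\frac d{dt}\int\varphi_L\rho^*\,dx\ge Q_L(\rho^*)$. The function $D_L$ is continuous on $[0,T)$, and $D_L(0)=0$ since $\rho_0=\rho_0^*$. Therefore
\[
D_L(t)\le\int_0^t\big(Q_L(\rho)-Q_L(\rho^*)\big)\,d\tau .
\]
Let $L\to\infty$. We use Fatou's lemma on the left, and \eqref{QL}, \eqref{P} and dominated convergence on the right. The result is
\[
\int_0^\infty2r\,(M^*-M)(t,r)\,dr\le\lambda\int_0^t\big(P(\rho)-P(\rho^*)\big)\,d\tau\le0 .
\]
Thus $M(t,r)=M^*(t,r)$ for all $t$ and $r$.

{\it Step 3.} Given $k>0$, choose $r$ with $|B_r|=|\{\rho(t)>k\}|$. Then
\[
\int_{B_r}\rho(t)\,dx=M^*(t,r)=\int_{\{\rho(t)>k\}}\rho(t)\,dx,
\]
which forces $\{\rho(t)>k\}=B_r$ up to a null set. Hence $\rho(t)=\rho^*(t)$ for every $t$. Any two solutions as in the statement are therefore radial, and they coincide by Theorem \ref{t1}. \qed

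\end{document}
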